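\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prim}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{A short proof of the Gaussian law for lattice points in elliptic annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wigman proved that the number of lattice points in a thin elliptic
annulus is asymptotically Gaussian when the width tends to zero
slowly and the aspect ratio is transcendental and strongly
Diophantine. We give a short, self-contained proof under the same
hypotheses. It needs no truncated Voronoi formula, no external
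theorem on the independence of square roots, and no enumeration of
diagonal terms.
\end{abstract}

\section{Introduction}

For $\alpha>0$, consider the ellipse $B=\{x^2+\alpha^2y^2\le 1\}$ and
its counting function
\begin{equation*}
N_B(t):=\#(\Z^2\cap tB).
\end{equation*}
The difference between $N_B(t)$ and the area $\pi t^2/\alpha$ is
$O(t^{2/3})$, an estimate which goes back to Sierpi\'nski. After
division by $\sqrt t$ it has a limiting distribution. This was shown
by Heath-Brown~\cite{HB} for the circle and by Bleher~\cite{B} for
general ovals.

Our subject is the corresponding quantity for an annulus of width
$\rho$,
\begin{equation*}
S_B(t,\rho):=\frac{N_B(t+\rho)-N_B(t)-\frac{\pi}{\alpha}(2t\rho+\rho^2)}{\sqrt t}.
\end{equation*}
Bleher and Lebowitz~\cite{BL1} conjectured that it is asymptotically
Gaussian when $\rho\to0$ and $\rho t\to\infty$. For Diophantine
ellipses they found~\cite{BL2} the asymptotic variance
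\begin{equation}
\label{eq:sigma}
\sigma^2:=\frac{8\pi\rho}{\alpha}.
\end{equation}
For slowly shrinking widths, the conjecture was proved by Hughes and
Rudnick~\cite{HR} for the circle and by Wigman~\cite{W1,W2} for
generic ellipses.

Call $\alpha$ {\em strongly Diophantine} if for each $n$ there is a
constant $C_n$ such that
\begin{equation}
\label{eq:dioph}
|P(\alpha)|\gg_n H(P)^{-C_n}
\end{equation}
for all $P\in\Z[x]$ of degree at most $n$ with $P(\alpha)\ne0$. Here
$H(P)$ is the largest absolute value of a coefficient of $P$. We give
a new proof of the main theorem of~\cite{W1}.

\begin{theorem}[Wigman]
\label{thm:main}
Let $\alpha>0$ be transcendental and strongly Diophantine. Let
$\rho=\rho(T)$ tend to zero, with $\rho\gg_\delta T^{-\delta}$ for all
$\delta>0$, and define $\sigma$ by \eqref{eq:sigma}. Then every
interval $\A$ satisfies
\begin{equation*}
\lim_{T\to\infty}\frac1T\meas\bigg\{t\in[T,2T]:\
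\frac{S_B(t,\rho)}{\sigma}\in\A\bigg\}
=\frac1{\sqrt{2\pi}}\int_{\A}e^{-x^2/2}\,dx.
\end{equation*}
\end{theorem}

As in~\cite{HR,W1}, we compute the moments of a short trigonometric
sum and then show that this sum is close to $S_B$. The argument
differs from that of~\cite{W1} in three places.

First, we never expand the sharp counting function. In~\cite{W1} this
is done by a truncated Voronoi formula, derived from the functional
equation of the Epstein zeta function. It is followed by a nearly
optimal count of pairs of vectors of close length, which for general
lattices~\cite{W2} rests on work of Eskin, Margulis and Mozes. But the
short sum may be cut off at any fixed power of $1/\rho$, so {\em any}
power saving in its tail is enough. Sierpi\'nski's bound for the dual
lattice gives such a saving, and that bound is a by-product of the
smoothing (sections~\ref{sec:smooth} and~\ref{sec:unsmooth}).

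Second, one lemma contains all the arithmetic. We show that the
product of the sums $\sum\pm h_j\sqrt{a_j^2x+b_j^2}$ is a nonzero
polynomial in $x$. This gives the linear independence of the
frequencies together with a lower bound for their combinations. It
replaces both the Besicovitch-type theorem quoted in~\cite{W1} and the
induction used there to handle vanishing factors.

Third, the diagonal terms are not evaluated. Together they form a
moment of a sum of independent random variables, and the higher
cumulants of that sum are bounded term by term.

The individual devices are not new. Fine smoothing, combined with a
lattice point bound for dual shells, is used in mean square estimates
of the remainder; see Bleher~\cite{B} and Iosevich, Sawyer and
Seeger~\cite{ISS}. The independent model goes back to~\cite{HB}, and
the Gaussian law in the iterated limit, $T\to\infty$ and then
$\rho\to0$, appears in~\cite{BL1}. Our comparison of moments with the
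model is analogous to that of Lamzouri~\cite[Proposition 3.1]{L}; see
also Lester and Yesha~\cite{LY} on the divisor function in short
intervals. The product over signs is the Liouville argument
of~\cite{HB,HR,W1}, and telling square roots apart by their branch
points is a classical idea.

\paragraph{Remark:} Besides Poisson summation and elementary
probability, we quote two textbook facts. The first is that the
indicator function $\chi$ of the unit disc satisfies, for $y\ne0$,
\begin{equation}
\label{eq:bessel}
\hat\chi(y)=\frac{J_1(2\pi|y|)}{|y|}
=-\frac{\cos(2\pi|y|+\frac\pi4)}{\pi|y|^{3/2}}+O\big(|y|^{-5/2}\big)
\end{equation}
(see~\cite[\S7.21]{Wa}). The second is that if all the moments of a
sequence of random variables tend to those of the standard Gaussian,
then the sequence tends to it in
distribution~\cite[Theorem 30.2]{Bi}.

\section{Smoothing}
\label{sec:smooth}

In this section $\Lambda\subset\R^2$ is any lattice, $d$ is its
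covolume and $\Lambda^*$ is its dual. Put
$N_\Lambda(t):=\#\{n\in\Lambda:|n|\le t\}$ and
\begin{equation*}
S_\Lambda(t,\rho):=\frac{N_\Lambda(t+\rho)-N_\Lambda(t)-\frac\pi d(2t\rho+\rho^2)}{\sqrt t}.
\end{equation*}
For $\Lambda=\Z\times\alpha\Z$ we have $d=\alpha$ and $S_\Lambda=S_B$.
We write
\begin{equation*}
e(x):=e^{2\pi ix},\quad
\hat f(y):=\int f(x)e(-x\cdot y)\,dx,\quad
\langle f\rangle_T:=\frac1T\int_T^{2T}f(t)\,dt.
\end{equation*}
Implied constants may depend on $\Lambda$ and on the order $m$ of a
moment. The letters $k,l$ denote nonzero vectors of $\Lambda^*$. There
are $O(X^2)$ of them of length at most $X$, so for fixed $\beta$,
\begin{equation*}
\sum_{|k|\le X}|k|^{-\beta}\ll X^{2-\beta}\quad(\beta<2),\qquad
\sum_{|k|>X}|k|^{-\beta}\ll X^{2-\beta}\quad(\beta>2).
\end{equation*}
We use these bounds without further comment.

Fix a smooth even function $\phi\ge0$ on $\R^2$, supported in the unit
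disc and of integral $1$. Then $\hat\phi$ is real,
$\hat\phi(y)=1+O(|y|)$ and $\hat\phi(y)\ll(1+|y|)^{-1}$. For
$0<\epsilon\le1$ let
\begin{equation*}
\tilde N_\epsilon(t):=\int_{\R^2}\#\{n\in\Lambda:|n-\epsilon x|\le t\}\,\phi(x)\,dx.
\end{equation*}
By the triangle inequality,
\begin{equation}
\label{eq:sandwich}
N_\Lambda(t-\epsilon)\le\tilde N_\epsilon(t)\le N_\Lambda(t+\epsilon).
\end{equation}

\begin{lemma}
\label{lem:poisson}
Uniformly for $t\ge1$ and $0<\epsilon\le1$,
\begin{equation*}
\tilde N_\epsilon(t)=\frac{\pi t^2}{d}-\sqrt t\,F_\epsilon(t)+O(t^{-1/2}),
\end{equation*}
where
\begin{equation*}
F_\epsilon(t):=\frac1{\pi d}\sum_k\hat\phi(\epsilon k)\,
\frac{\cos(2\pi t|k|+\frac\pi4)}{|k|^{3/2}}\ll\epsilon^{-1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Poisson summation gives
$\tilde N_\epsilon(t)=\frac{t^2}{d}\big(\pi+\sum_k\hat\chi(tk)\hat\phi(\epsilon k)\big)$.
Insert \eqref{eq:bessel} and note that $\sum_k|k|^{-5/2}$ converges.
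The bound on $F_\epsilon$ follows from
$\sum_k|k|^{-3/2}(1+\epsilon|k|)^{-1}\ll\epsilon^{-1/2}$.
\end{proof}

\begin{corollary}[Sierpi\'nski's bound]
\label{cor:sierp}
For $t\ge2$ we have $N_\Lambda(t)=\pi t^2/d+O(t^{2/3})$.
\end{corollary}

\begin{proof}
By \eqref{eq:sandwich}, $N_\Lambda(t)$ lies between
$\tilde N_\epsilon(t-\epsilon)$ and $\tilde N_\epsilon(t+\epsilon)$.
Both equal $\pi t^2/d+O(\epsilon t+\sqrt{t/\epsilon})$. Take
$\epsilon=t^{-1/3}$.
\end{proof}

The increment of $F_\epsilon$ across the annulus is given by
\begin{equation}
\label{eq:increment}
F_\epsilon(t)-F_\epsilon(t+\rho)=\re\sum_k\hat\phi(\epsilon k)\,c(|k|)\,e(t|k|),
\end{equation}
where
\begin{equation}
\label{eq:c}
c(r):=\frac{e^{i\pi/4}\big(1-e(\rho r)\big)}{\pi d\,r^{3/2}},\qquad
|c(r)|=\frac{2|\sin(\pi\rho r)|}{\pi d\,r^{3/2}}.
\end{equation}
We therefore take as our approximation to $S_\Lambda$ the finite sum
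\begin{equation*}
\tilde S_K(t):=\re\sum_{|k|\le K}c(|k|)\,e(t|k|).
\end{equation*}
The next section is devoted to the following statement.

\begin{theorem}
\label{thm:short}
Let $\alpha$ and $\rho$ be as in theorem~\ref{thm:main}, let
$\Lambda=\Z\times\alpha\Z$, and put $K=\rho^{-4}$. If $t$ is uniformly
distributed in $[T,2T]$, then $\tilde S_K(t)/\sigma$ tends in
distribution to the standard Gaussian as $T\to\infty$.
\end{theorem}

\section{The distribution of $\tilde S_K$}
\label{sec:dist}

We work under the hypotheses of theorem~\ref{thm:short}, with $T$
large. Thus $\Lambda^*=\Z\times\alpha^{-1}\Z$, and
$K\ll_\delta T^\delta$ for all $\delta>0$. Let
\begin{equation*}
\Prim:=\{(a,b/\alpha):\ a,b\in\Z_{\ge0},\ \gcd(a,b)=1\}.
\end{equation*}
Each $k$ is obtained, by changing signs of coordinates, from exactly
one vector $np$ with $n\ge1$ and $p\in\Prim$. The number $\nu(p)$ of
vectors obtained from $np$ is $4$, except for the two $p$ on the axes,
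where it is $2$. Hence
\begin{equation*}
\frac{\tilde S_K(t)}{\sigma}=\sum_{p\in\Prim}f_p(t|p|),\qquad
f_p(\theta):=\frac{\nu(p)}{\sigma}\re\sum_{1\le n\le K/|p|}c(n|p|)\,e(n\theta).
\end{equation*}
Only finitely many $f_p$ are nonzero. Let the $\theta_p$ be independent
and uniformly distributed in $[0,1]$, and put
\begin{equation*}
Y_p:=f_p(\theta_p),\qquad Y:=\sum_{p\in\Prim}Y_p.
\end{equation*}
The $Y_p$ are independent and have mean zero.

\begin{lemma}
\label{lem:block}
For each $m\ge2$ we have $\E|Y_p|^m\ll\rho^{1/2}|p|^{1/2-m}$.
\end{lemma}

\begin{proof}
Put $x=\rho|p|$. By \eqref{eq:sigma} and \eqref{eq:c},
\begin{equation*}
\frac{|c(n|p|)|}{\sigma}\ll\frac1{|p|}\cdot\frac{\min(1,nx)}{x^{1/2}n^{3/2}}.
\end{equation*}
Summing separately over $n\le1/x$ and $n>1/x$ gives $|Y_p|\ll1/|p|$.
Parseval's identity and the inequality $\min(1,nx)^2\le(nx)^{3/2}$
give $\E Y_p^2\ll x^{1/2}/|p|^2$. Hence
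$\E|Y_p|^m\ll x^{1/2}/|p|^m$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:short}]
The $m$th cumulant $\kappa_m(Z)$ of a bounded random variable $Z$ is a
fixed linear combination of products $\prod_i\E Z^{m_i}$ with
$\sum_i m_i=m$. So $\kappa_m(Z)\ll\E|Z|^m$ by H\"older's inequality.
Cumulants add over independent summands, and lemma~\ref{lem:block}
gives, for $m\ge3$,
\begin{equation*}
\kappa_m(Y)\ll\rho^{1/2}\sum_{p\in\Prim}|p|^{1/2-m}\ll\rho^{1/2}\to0.
\end{equation*}
Also $\kappa_1(Y)=0$, and $\kappa_2(Y)\to1$ by
proposition~\ref{prop:var} below. Moments are polynomials in the
cumulants, so the moments of $Y$ tend to those of the standard
Gaussian. By proposition~\ref{prop:mom} below, so do the moments of
$\tilde S_K/\sigma$.
\end{proof}

\subsection{The variance}

\begin{proposition}
\label{prop:var}
As $T\to\infty$, $\E Y^2\to1$.
\end{proposition}

\begin{proof}
By independence and Parseval's identity,
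\begin{equation*}
\E Y^2=\sum_{p\in\Prim}\frac{\nu(p)^2}{2\sigma^2}\sum_{1\le n\le K/|p|}|c(n|p|)|^2.
\end{equation*}
Replacing $\nu(p)^2$ by $4\nu(p)$ only doubles the two terms from the
axes, which are $O(\rho^{1/2})$ by lemma~\ref{lem:block}. Up to this
error, $\E Y^2$ equals
\begin{equation}
\label{eq:riemann}
\frac2{\sigma^2}\sum_{|k|\le K}|c(|k|)|^2
=\frac{\rho^2}{\alpha}\sum_{|k|\le K}g(\rho k),\qquad
g(y):=\frac{\sin^2(\pi|y|)}{\pi^3|y|^3}.
\end{equation}
This is a Riemann sum over the lattice $\rho\Lambda^*$, whose covolume
is $\rho^2/\alpha$. Fix $0<\eta<1$. Since $\rho K\to\infty$, the part
with $\eta\le|\rho k|\le1/\eta$ tends to the integral of $g$ over that
region. The rest is $O(\eta)$, because
$g(y)\ll\min(|y|^{-1},|y|^{-3})$. Letting $\eta\to0$, we obtain
\begin{equation*}
\E Y^2\to\int_{\R^2}g(y)\,dy
=\frac2{\pi^2}\int_0^\infty\frac{\sin^2(\pi r)}{r^2}\,dr=1.\qedhere
\end{equation*}
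\end{proof}

\subsection{The higher moments}

The hypotheses on $\alpha$ are used only in the following lemma.

\begin{lemma}
\label{lem:freq}
For each $m$ there is a constant $C=C(\alpha,m)$ with the following
property. Let $1\le s\le m$, let $p_1,\dots,p_s\in\Prim$ be distinct,
and let $h_1,\dots,h_s$ be nonzero integers with $|h_jp_j|\le mK$. Then
\begin{equation*}
\bigg|\sum_{j=1}^s h_j|p_j|\bigg|\gg K^{-C}.
\end{equation*}
\end{lemma}

\begin{proof}
The case $s=1$ is trivial, so let $s\ge2$. Write
$p_j=(a_j,b_j/\alpha)$ and $u_j(x)=\sqrt{a_j^2x+b_j^2}$, so that
$u_j(\alpha^2)=\alpha|p_j|$. Consider the product over all $2^s$
choices of signs
\begin{equation*}
Q(x):=\prod\big(\pm h_1u_1(x)\pm\dots\pm h_su_s(x)\big).
\end{equation*}
As a polynomial in the quantities $h_ju_j$, it has integer
coefficients, is homogeneous of degree $2^s$, and is even in each of
them. Since $h_ja_j$ and $h_jb_j$ are $O(K)$, it follows that
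$Q\in\Z[x]$, with degree at most $2^{s-1}$ and $H(Q)\ll K^{2^s}$.

We claim that $Q\ne0$. At most one $a_j$ vanishes, and for that index
$u_j=1$. For the other indices the branch points $-b_j^2/a_j^2$ are
distinct, because the $p_j$ are distinct primitive vectors in one
quadrant. Let $x_0$ be the largest branch point. All the $u_j$ are real
analytic on $(x_0,\infty)$. As $x\downarrow x_0$, exactly one of the
derivatives $u_j'(x)$ tends to infinity and the others stay bounded. So
no factor of $Q$ vanishes identically on $(x_0,\infty)$. Each factor
therefore has only isolated zeros there, and the claim follows.

Since $\alpha$ is transcendental, $Q(\alpha^2)\ne0$. Applying
\eqref{eq:dioph} to the polynomial $Q(x^2)$ gives
$|Q(\alpha^2)|\gg K^{-C'}$ with $C'=C'(\alpha,m)$. One factor of
$Q(\alpha^2)$ is $\alpha\sum_jh_j|p_j|$, and each of the others is
$O(K)$. So we may take $C=C'+2^m$.
\end{proof}

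\begin{proposition}
\label{prop:mom}
For each $m\ge1$,
$\big\langle(\tilde S_K/\sigma)^m\big\rangle_T-\E Y^m\to0$ as
$T\to\infty$.
\end{proposition}

\begin{proof}
View $Y$ as a trigonometric polynomial in the variables $\theta_p$. The
absolute values of its coefficients have sum
$\ll\sigma^{-1}\sum_{|k|\le K}|k|^{-3/2}\ll K$. Hence
\begin{equation*}
Y^m=\sum_h\gamma_h\,e\Big(\sum_ph_p\theta_p\Big),\qquad
\sum_h|\gamma_h|\ll K^m,\qquad \gamma_0=\E Y^m.
\end{equation*}
Here each integer vector $h=(h_p)$ has at most $m$ nonzero entries, and
$|h_pp|\le mK$ for all $p$. The substitution $\theta_p=t|p|$ turns $Y$
into $\tilde S_K(t)/\sigma$. Since
$|\langle e(\lambda t)\rangle_T|\le1/(T|\lambda|)$ for $\lambda\ne0$,
lemma~\ref{lem:freq} shows that the terms with $h\ne0$ contribute
$O(K^{m+C}/T)$ to the average over $t$. This tends to zero.
\end{proof}

\section{Unsmoothing}
\label{sec:unsmooth}

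It remains to compare $S_\Lambda$ with $\tilde S_K$. No Diophantine
condition is needed for this.

\begin{proposition}
\label{prop:unsmooth}
Let $\Lambda\subset\R^2$ be any lattice. Uniformly for $T\ge2$,
$0<\rho\le1$ and $1\le K\le\sqrt T$,
\begin{equation*}
\big\langle|S_\Lambda(t,\rho)-\tilde S_K(t)|\big\rangle_T\ll K^{-1/6}.
\end{equation*}
\end{proposition}

\begin{proof}
Take $\epsilon=1/T$. By \eqref{eq:sandwich},
\begin{equation*}
|N_\Lambda(t)-\tilde N_\epsilon(t)|\le N_\Lambda(t+\epsilon)-N_\Lambda(t-\epsilon).
\end{equation*}
A given lattice point is counted on the right only for $t$ in an
interval of length $2\epsilon$. Thus
\begin{equation*}
\int_T^{3T}|N_\Lambda(t)-\tilde N_\epsilon(t)|\,dt
\le2\epsilon N_\Lambda(3T+1)\ll T.
\end{equation*}
So replacing $N_\Lambda$ by $\tilde N_\epsilon$ in the definition of
$S_\Lambda(t,\rho)$ causes an error of mean absolute value
$O(T^{-1/2})$. By lemma~\ref{lem:poisson}, including the bound
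$F_\epsilon\ll\sqrt T$, the expression after this replacement is
\begin{equation*}
F_\epsilon(t)-\sqrt{1+\rho/t}\,F_\epsilon(t+\rho)+O(T^{-1})
=F_\epsilon(t)-F_\epsilon(t+\rho)+O(T^{-1/2}).
\end{equation*}
Now use \eqref{eq:increment}. For $|k|\le K$ we may replace
$\hat\phi(k/T)$ by $1$, at a total cost
$\ll T^{-1}\sum_{|k|\le K}|k|^{-1/2}\ll K^{3/2}/T$. As $T\ge K^2$, we
have shown that
\begin{equation}
\label{eq:reduce}
\big\langle|S_\Lambda(t,\rho)-\tilde S_K(t)|\big\rangle_T
\ll K^{-1/2}+\langle|R|\rangle_T,
\end{equation}
where $R$ is the absolutely convergent series
\begin{equation*}
R(t):=\sum_{|k|>K}v_k\,e(t|k|),\qquad
v_k:=\hat\phi(k/T)\,c(|k|)\ll\frac{|k|^{-3/2}}{1+|k|/T}.
\end{equation*}

The function $w(x)=(\sin x/x)^2$ is nonnegative and is bounded away
from zero on $[1,2]$. Its Fourier transform
$\hat w(y)=\pi\max(0,1-\pi|y|)$ vanishes for $|y|\ge1$. Using
$2|v_kv_l|\le|v_k|^2+|v_l|^2$, we get
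\begin{align*}
\langle|R|^2\rangle_T
&\ll\frac1T\int_{\R}|R(t)|^2w(t/T)\,dt
=\sum_{|k|,|l|>K}v_k\overline{v_l}\,\hat w\big(T(|l|-|k|)\big)\\
&\ll\sum_{|k|>K}|v_k|^2\,\#\big\{l:\ \big||l|-|k|\big|<1/T\big\}.
\end{align*}
By corollary~\ref{cor:sierp}, applied to $\Lambda^*$ at the radii
$|k|\pm1/T$, the number of such $l$ is $O(|k|^{2/3}+|k|/T)$. (For
$|k|<3$ this is trivial.) Therefore
\begin{equation*}
\langle|R|^2\rangle_T
\ll\sum_{|k|>K}\frac{|k|^{2/3}+|k|/T}{|k|^3(1+|k|/T)^2}
\ll\sum_{|k|>K}|k|^{-7/3}\ll K^{-1/3}.
\end{equation*}
The Cauchy--Schwarz inequality and \eqref{eq:reduce} complete the
proof.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $\Lambda=\Z\times\alpha\Z$ and $K=\rho^{-4}$. For large $T$ we have
$1\le K\le\sqrt T$, so proposition~\ref{prop:unsmooth} gives
\begin{equation*}
\bigg\langle\bigg|\frac{S_B(t,\rho)}{\sigma}-\frac{\tilde S_K(t)}{\sigma}\bigg|\bigg\rangle_T
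\ll\rho^{2/3-1/2}\to0.
\end{equation*}
The difference thus tends to zero in probability. By
theorem~\ref{thm:short}, $S_B(t,\rho)/\sigma$ tends in distribution to
the standard Gaussian. That law has no atoms, so the probabilities of
all intervals converge.
\end{proof}

\paragraph{Remark:} The same argument proves the main theorem
of~\cite{W2}. There $\Lambda$ is spanned by $(1,0)$ and $(\xi,\alpha)$,
the numbers $\xi,\alpha$ are algebraically independent,
\eqref{eq:dioph} is assumed for integer polynomials in $(\xi,\alpha)$,
and $\sigma^2=4\pi\rho/\alpha$. Let $\Prim$ contain one vector from
each pair $\pm\big(a,(b-a\xi)/\alpha\big)$ with $\gcd(a,b)=1$. Then
$\nu(p)=2$ for all $p$, and $\E Y^2$ is the Riemann sum of $g$ in
\eqref{eq:riemann}. In lemma~\ref{lem:freq}, replace $b_j$ by
$b_j-a_j\xi$. The branch points $-(b_j/a_j-\xi)^2$ are distinct because
$\xi$ is irrational. So $Q(\alpha^2)$ is the value at $(\xi,\alpha)$ of
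a nonzero integer polynomial of bounded degree and height
$O(K^{2^s})$. Nothing else changes.

\begin{thebibliography}{BL2}

\bibitem[Bi]{Bi} P.~Billingsley, {\em Probability and Measure}, 3rd
ed., Wiley, 1995.

\bibitem[B]{B} P.~M.~Bleher, On the distribution of the number of
lattice points inside a family of convex ovals, {\em Duke Math. J.}
{\bf 67} (1992), 461--481.

\bibitem[BL1]{BL1} P.~M.~Bleher and J.~L.~Lebowitz, Energy-level
statistics of model quantum systems: universality and scaling in a
lattice-point problem, {\em J. Statist. Phys.} {\bf 74} (1994),
167--217.

\bibitem[BL2]{BL2} P.~M.~Bleher and J.~L.~Lebowitz, Variance of number
of lattice points in random narrow elliptic strip, {\em Ann. Inst.
H.~Poincar\'e Probab. Statist.} {\bf 31} (1995), 27--58.

\bibitem[HB]{HB} D.~R.~Heath-Brown, The distribution and moments of
the error term in the Dirichlet divisor problem, {\em Acta Arith.}
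{\bf 60} (1992), 389--415.

\bibitem[HR]{HR} C.~P.~Hughes and Z.~Rudnick, On the distribution of
lattice points in thin annuli, {\em Int. Math. Res. Not.} (2004),
no.~13, 637--658.

\bibitem[ISS]{ISS} A.~Iosevich, E.~Sawyer and A.~Seeger, Mean square
discrepancy bounds for the number of lattice points in large convex
bodies, {\em J. Anal. Math.} {\bf 87} (2002), 209--230.

\bibitem[L]{L} Y.~Lamzouri, On the distribution of the error terms in
the divisor and circle problems, arXiv:2410.03652.

\bibitem[LY]{LY} S.~Lester and N.~Yesha, On the distribution of the
divisor function and Hecke eigenvalues, arXiv:1404.1579.

\bibitem[Wa]{Wa} G.~N.~Watson, {\em A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[W1]{W1} I.~Wigman, The distribution of lattice points in
elliptic annuli, {\em Q. J. Math.} {\bf 57} (2006), 395--423;
arXiv:math/0407049.

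\bibitem[W2]{W2} I.~Wigman, Statistics of lattice points in thin annuli
for generic lattices, {\em Doc. Math.} {\bf 11} (2006), 1--23.

\end{thebibliography}

\end{document}
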